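\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\O{{\mathcal O}}
\def\X{{\mathcal X}}
\def\G{{\mathcal G}}
\def\rr{{\mathbf r}}
\def\ee{{\mathbf e}}
\def\Disc{{\rm Disc}}
\def\Gal{{\rm Gal}}
\def\col{\mathop{\rm col}}
\def\codim{\mathop{\rm codim}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1: }}{$\Box$\vspace{2ex}}

\title{On the number of Galois orders of bounded discriminant having a given automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhargava and Shnidman determined the asymptotic number of cubic orders having automorphism group $C_3$. We count the orders of degree $|G|$ having automorphism group $G$, with a power-saving error term, for every abelian group $G$ and for all but finitely many nonabelian groups $G$.

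For abelian $G$, these orders grow at the same rate as the corresponding fields. For large nonabelian $G$ they are far more numerous, and we compute the exponent from the character degrees of $G$. For $G=C_3$, we also find the next two terms of the asymptotic expansion.
\end{abstract}

\tableofcontents

\section{Introduction}

An order in a number field of degree $n$ has at most $n$ automorphisms. If it has exactly $n$, and they form a group isomorphic to $G$, we call it a {\it $G$-order}. Thus a $G$-order is a Galois-stable order in a Galois field with group $G$. Let $N(G,X)$ be the number of isomorphism classes of $G$-orders of absolute discriminant less than $X$. Bhargava and Shnidman \cite[Theorem 1]{BS} proved that
\[ N(C_3,X)=\frac{\pi}{6\sqrt3}X^{1/2}+O(X^{1/4}). \]
Of course $N(G,X)=0$ if $G$ is not a Galois group over $\Q$. Our main result treats all other groups, with finitely many exceptions.

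\begin{theorem}\label{main}
There is an absolute constant $n_0$ with the following property. Let $G\ne1$ be a Galois group over $\Q$ which is abelian or has order at least $n_0$. Then, for some $\epsilon>0$ and some polynomial $P_G$ of degree exactly $b(G)-1$,
\[ N(G,X)=X^{a(G)}P_G(\log X)+O_G(X^{a(G)-\epsilon}). \]
\end{theorem}

Here the exponents are as follows. Put $n=|G|$. If $G$ is abelian and $\ell$ is the least prime dividing $n$, then $a(G)=\ell/((\ell-1)n)$, and $b(G)$ is the number of subgroups of order $\ell$.

If $G$ is nonabelian, let $G'$ be its commutator subgroup. Consider tuples of integers $\rr=(r_\rho)$ with $0\le r_\rho\le d_\rho$, indexed by the complex irreducible representations $\rho$ of degree $d_\rho\ge2$. Set
\[ D(\rr)=\sum_\rho r_\rho(d_\rho-r_\rho),\quad I(\rr)=I_0+\sum_\rho r_\rho d_\rho,\quad
I_0=\begin{cases} n-1&\text{if }|G'|\ge3,\\ \frac34n-1&\text{if }|G'|=2.\end{cases} \]
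Then
\begin{equation}\label{aG}
a(G)=\max_\rr\frac{D(\rr)+1}{2I(\rr)},
\end{equation}
and $b(G)$ is the number of orbits of $\Gal(\Q(\zeta_n)/\Q)$ on the set $\mathcal R$ of tuples attaining the maximum.

For example, if $G$ is dihedral of order $2m$, with $m$ odd and large, then $N(G,X)\sim c_GX^{(m+1)/(12m-8)}$. For the alternating groups, $a(A_m)\to\frac32-\sqrt2$ as $m\to\infty$. The number (\ref{aG}) always exceeds $1/18$. By contrast, Lemke Oliver \cite[Theorem 1.4]{LO} has shown, using the classification of finite simple groups, that
\begin{equation}\label{LO}
\#\{K/\Q\text{ Galois}:\Gal(K/\Q)\cong G,\ |\Disc(K)|\le X\}\ll_G X^{4/\sqrt n}.
\end{equation}
So the maximal orders are negligible when $G$ is large and nonabelian. In fact, more is true.

\begin{theorem}\label{prop}
If $n\ge n_0$ and $|G'|\ge3$, then each Galois field with group $G$ contains a positive proportion of all $G$-orders, and these proportions sum to $1$.
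\end{theorem}

Some restriction on $n$ is necessary. For $G=S_3$, formula (\ref{aG}) gives $1/7$, while the fields alone number $\asymp X^{1/3}$ \cite{BW}. We leave the small nonabelian groups open, and we have not computed $n_0$.

In the original cubic case, the error term $O(X^{1/4})$ conceals two further main terms.

\begin{theorem}\label{cubic}
Let $k=\Q(\sqrt{-3})$. For every $\epsilon>0$,
\[ N(C_3,X)=\frac{\pi}{6\sqrt3}X^{1/2}-\frac{\zeta_k(3/2)}{2\zeta(3)}X^{1/4}-\frac{\zeta(2/3)}{\sqrt3\,\pi}X^{1/6}+O(X^{131/832+\epsilon}). \]
\end{theorem}

Most of the work goes into the nonabelian case of Theorem \ref{main}. Resolution of singularities, used as in Denef \cite{De} and du Sautoy--Grunewald \cite{dSG}, reduces the local problem to bounding the dimensions of families of stable subrings of $\C[[\varpi]]^G$. We prove a sharp bound in Section 4. The idea is that a few elements of a subring confine all the others to a small set; this is modelled on the container method in combinatorics \cite{BMS,ST}. The same bound shows that ramification outside a central subgroup of order at most $2$ is very costly. We can then sum over fields by means of (\ref{LO}), in the spirit of \cite{KM,ALOWW}.

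We note some related work. Abelian fields were counted by Cohn \cite{Co} in the cubic case, and by M\"aki \cite{Ma} and Wright \cite{Wr} in general. For the orders in one fixed field, with no stability condition, see \cite{dSG,KMT}. Brakenhoff \cite{Br} observed that every lattice between $\Z+p^2\O_K$ and $\Z+p\O_K$ is a ring, and Isham \cite{Is} deduced from this a lower bound for the growth of subrings. When $|G'|\ge3$, formula (\ref{aG}) is the equivariant version of that lower bound; our contribution is the matching upper bound, uniformly in the field. Moduli of rings with a $G$-action, and their description by monoids when $G$ is abelian, were studied by Tonini \cite{To}; see also Gundlach \cite{Gu}.

\section{Preliminaries}

\subsection{Galois algebras and twisting}

For a field $F$ and a continuous homomorphism $\varphi:\Gal_F\to G$, let
\[ K_\varphi=\{f:G\to F^{\rm sep}\ :\ \sigma(f(g))=f(g\varphi(\sigma)^{-1})\text{ for all }\sigma,g\}. \]
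The group $G$ acts by left translation, and {\it stable} will always refer to this action. The algebra $K_\varphi$ is a field exactly when $\varphi$ is onto, and distinct stable orders in a Galois field are not isomorphic. Hence $|{\rm Aut}(G)|\,N(G,X)$ is the summatory function of $\sum_{\varphi\text{ onto}}\zeta(\varphi,s)$, where $F=\Q$ and
\[ \zeta(\varphi,s)=\sum_{R\subset K_\varphi\text{ a stable order}}|\Disc(R)|^{-s}=\prod_p\zeta_p(\varphi,s). \]

We use the following standard Tauberian theorem \cite[Appendix]{CT}. Suppose that a Dirichlet series with nonnegative coefficients converges for $\Re s>a>0$. Suppose also that it continues to a larger half-plane, with polynomial growth, and that its only singularity there is a pole of order $b$ at $a$. Then its summatory function is $X^aP(\log X)+O(X^{a-\epsilon})$ for some $\epsilon>0$, with $\deg P=b-1$.

\begin{lemma}\label{twist}
If $Z$ is a central subgroup of $G$, then
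\[ \sum_{\psi:\Gal_\Q\to Z}\zeta(\varphi\psi,s)=\prod_p\ \sum_{\psi_p:\Z_p^\times\to Z}\zeta_p(\varphi\psi_p,s). \]
Here $\psi_p$ is extended arbitrarily to $\Q_p^\times$ and viewed as a Galois character.
\end{lemma}

\begin{proof}
Let $\psi:\Gal_{\Q_p}\to Z$ be unramified. The algebras $K_\varphi$ and $K_{\varphi\psi}$ become equal over an unramified extension, and their descent data differ by translations by elements of $Z$. These translations preserve every stable order. By unramified descent, $\zeta_p(\varphi\psi,s)=\zeta_p(\varphi,s)$. The lemma now follows from the isomorphism ${\rm Hom}(\Gal_\Q,Z)\cong\bigoplus_p{\rm Hom}(\Z_p^\times,Z)$.
\end{proof}

\subsection{The weights of an order}

Write $\C^G=\bigoplus_\rho V_\rho^*\otimes V_\rho$, with $G$ acting on the first factors. The operators commuting with $G$ form the algebra $\C[G]=\prod_\rho{\rm End}(V_\rho)$, which is spanned by the right translations. We call $\rho$ {\it linear} if $d_\rho=1$, and then denote it by $\chi$. The same decomposition holds over any local $\Z[\zeta_n,1/n]$-algebra, and every stable lattice has the form $L=\bigoplus V_\rho^*\otimes L_\rho$.

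Let $F$ be $\Q_p$ or $\F_p((\varpi))$, with $p\nmid n$. Let $\mathfrak o$ and $\bar{\mathfrak o}$ be the rings of integers of $F$ and $F^{\rm sep}$. A stable order $R\subset K_\varphi$ gives a stable lattice $L=R\otimes\bar{\mathfrak o}\subset\bar{\mathfrak o}^G$. For $\rho\neq1$, let
\[ 0\le\lambda_{\rho,1}\le\dots\le\lambda_{\rho,d_\rho} \]
be the valuations of the elementary divisors of $L_\rho$. We call these the {\it weights} $\lambda$ of $R$, and we give $\lambda_{\rho,i}$ the {\it mass} $d_\rho$. Then
\[ v(\Disc(R))=2|\lambda|,\qquad\text{where }|\lambda|=\sum_{\rho,i}d_\rho\lambda_{\rho,i}. \]
Over the maximal unramified extension, $(K_\varphi)_\rho$ is spanned by eigenvectors of inertia multiplied by fractional powers of a uniformizer. Put $\ee(x)=\exp(2\pi ix)$. It follows that the inertia group has a generator $g$ such that
\begin{equation}\label{eig}
\text{the numbers $\ee(\lambda_{\rho,i})$ are the eigenvalues of $\rho(g)$.}
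\end{equation}

Let $N_F(\lambda)$ be the number of pairs $(\varphi,R)$ over $F$ with weights $\lambda$. Put $W=\C[[\varpi]]$ and $\O=W^G$. For integral $\lambda$, let $\X_\lambda$ be the variety of stable $W$-subalgebras of $\O$ with weights $\lambda$.

\begin{proposition}\label{unif}
There are constants $p_0\ge n$ and $C$, depending on $G$, and a function $m(\lambda)\in\Z\cup\{-\infty\}$, such that:
\begin{itemize}
\item[\rm(a)] $N_{\Q_p}(\lambda)\le C(1+|\lambda|)^Cp^{m(\lambda)}$ for all $p>p_0$ and all $\lambda$;
\item[\rm(b)] $m(\lambda)\le\sum_\rho\sum_{i<j}\lfloor\lambda_{\rho,j}-\lambda_{\rho,i}\rfloor$;
\item[\rm(c)] if $m(\lambda)$ is finite, then $n\lambda$ is integral, $\X_{n\lambda}\ne\emptyset$, and $n\,m(\lambda)\le\dim\X_{n\lambda}$;
\item[\rm(d)] if $m(\lambda)\le t|\lambda|$ for all $\lambda$, then $\zeta_p(\varphi,s)$ converges for $2\Re s>t$, for every prime $p$ and every $\varphi$.
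\end{itemize}
\end{proposition}

\begin{proof}
Let $\G$ be the $\Q$-group of linear automorphisms of $\Q^G$ that commute with $G$ and fix $1$, so that $\G(\C)=\prod_{\rho\ne1}{\rm GL}(V_\rho)$. Send $\alpha\in\G$ to the multiplication $\alpha^{-1}(\alpha x\cdot\alpha y)$. This identifies $U=G\backslash\G$ with the variety of Galois algebra structures on the regular representation having identity $1$. Let $\overline U$ be its closure in the affine space of multiplication tables. Then $U$ is the locus $\Disc\ne0$ in $\overline U$, and it has an invariant volume form $\Omega$. For $p\nmid n$, every stable order is isomorphic to $\mathfrak o^G$ as a module. Hence, for large $p$, the points of $U(F)\cap\overline U(\mathfrak o)$ with weights $\lambda$ have measure ${\rm vol}(\G(\mathfrak o))N_F(\lambda)/n$.

The sum $\lambda_{\rho,1}+\dots+\lambda_{\rho,j}$ is the least valuation of a $j\times j$ minor $f$ of $\alpha_\rho$. So $n!$ times this sum is the least valuation of finitely many functions on $U$ with no common zero, namely suitable powers of the nonleading coefficients of the polynomials $\prod_{g}(T-gf)$. By Hironaka's theorem, there is a resolution of $\overline U$ over $\Q$, which is an isomorphism over $U$, on which these fractional ideals become invertible and the boundary is a simple normal crossings divisor. Let $E_i$ be the geometric components of the boundary, and put $w_i=1+{\rm ord}_{E_i}\Omega$.

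For large $p$ all these data have good reduction. The weights of an integral point are then a linear function $\lambda(k)$ of its orders of contact $k=(k_i)$ with the $E_i$. Since $\Disc$ vanishes on each $E_i$, we have $|\lambda(k)|\gg\sum k_i$. Define
\[ m(\lambda)=\max\Bigl\{-\sum k_iw_i\ :\ \lambda(k)=\lambda,\ \bigcap_{k_i>0}E_i\ne\emptyset\Bigr\}. \]
Integrating over residue discs, as in \cite{De}, shows that the points with contact orders $k$ have measure $O(p^{-\sum k_iw_i})$. This proves (a). By the Lang--Weil estimate there is a matching lower bound when $p$ is large and splits completely in a suitable number field containing $\zeta_n$. For such $p$, and $F=\F_p((\varpi))$, we therefore have $N_F(\lambda)\gg p^{m(\lambda)}$.

For these $F$, every lattice in the normed space $(K_\varphi)_\rho$ has an orthogonal basis, whose valuations are its weights. So the lattices with given weights form one orbit under the isometry group. In such a basis, the isometries are the units of the matrix order $\{v(c_{ij})\ge\lambda_{\rho,j}-\lambda_{\rho,i}\}$, and the stabilizer of the lattice has index $O(p^{\sum_{i<j}\lfloor\lambda_{\rho,j}-\lambda_{\rho,i}\rfloor})$. There are at most $n^2$ choices of $\varphi$, and (b) follows on letting $p\to\infty$.

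If $m(\lambda)$ is finite, then $n\lambda$ is integral by (\ref{eig}), and $m(n\lambda)\ge n\,m(\lambda)$ by definition. Orders with weights $n\lambda$ lie in unramified algebras. They are thus the $\F_p$-points of finitely many twists of the reduction of $\X_{n\lambda}$, and their number is $O_\lambda(p^{\dim\X_{n\lambda}})$. This proves (c).

Finally, let $p$ be arbitrary. By the Jordan--Zassenhaus theorem, the stable lattices in $\Q_p^G$ meeting the constants in $\Z_p$ form finitely many $\G(\Q_p)$-orbits. Hence, for real $s$, the series $\zeta_p(\varphi,s)$ is bounded by a constant times the integral of $|\Disc|^s|\Omega|$ over a compact subset of $\overline U(\Q_p)$. This integral converges if $2s|\lambda(k)|+\sum k_iw_i>0$ for every unit vector $k$, and (d) follows.
\end{proof}

\section{On orders having an abelian automorphism group}

\subsection{The lower order terms for $C_3$}

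\begin{proof}[Proof of Theorem \ref{cubic}]
By \cite[\S3.1]{BS}, the oriented cubic rings of nonzero discriminant with an automorphism of order $3$ correspond to the nonzero pairs $\pm(b,c)$ with $b\equiv c\pmod3$. The discriminant is $(b^2-bc+c^2)^2$. With $\omega=\ee(1/3)$, the numbers $b+c\omega$ form a unit multiple of the order $\Z[3\omega]$. An ideal of $\Z[\omega]$ has two generators in this lattice if it is prime to $3$, six if it is divisible by $3$, and none otherwise.

By \cite[\S3.2]{BS}, the rings that are not domains correspond, up to sign, to the forms
\[ j(gx+hy)((h-g)x-gy)(-hx+(g-h)y),\qquad j\ge1,\quad\gcd(g,h)=1. \]
Such a form has discriminant $j^4(g^2-gh+h^2)^6$, and up to sign it arises from six pairs $(g,h)$. Each $C_3$-order has two nonisomorphic orientations, so
\[ 2\sum_R\Disc(R)^{-s}=(1-9^{-s}+3\cdot81^{-s})\zeta_k(2s)-\frac{\zeta(4s)\zeta_k(6s)}{\zeta(12s)}. \]

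Put $Y=X^{1/2}$. By Huxley's lattice point theorem \cite{Hu}, the field $k$ has $\frac{\pi}{3\sqrt3}Y+O(Y^{131/416+\epsilon})$ ideals of norm less than $Y$. The first term contributes the same amount, since $1-\frac13+\frac39=1$. Next write $\zeta_k(s)/\zeta(2s)=\sum r(l)l^{-s}$. M\"obius inversion gives $\sum_{l\le T}r(l)=\frac{2}{\sqrt3\pi}T+O(T^{1/2})$. The hyperbola method, with the cut at $j=Y^{1/8}$ and $l=Y^{1/4}$, then yields
\[ \sum_{j^2l^3<Y}r(l)=\frac{\zeta_k(3/2)}{\zeta(3)}Y^{1/2}+\frac{2\zeta(2/3)}{\sqrt3\,\pi}Y^{1/3}+O(Y^{1/4}). \]
Subtracting and dividing by $2$ gives the theorem.
\end{proof}

\subsection{The number of $G$-orders for abelian $G$}

\begin{proof}[Proof of Theorem \ref{main} for abelian $G$]
Write $a=a(G)$. Proposition \ref{unif}(b) gives $m(\lambda)\le0$, so all local factors converge for $\Re s>0$.

Let $p>p_0$, and put $\lambda_1=0$. Closure under multiplication gives $\lambda_\chi+\lambda_{\chi'}-\lambda_{\chi\chi'}\in\Z_{\ge0}$. Thus the characters of weight $0$ form a subgroup, and $\lambda_\chi+\lambda_{\bar\chi}\ge1$ outside it. If $\lambda\ne0$, it follows that $2|\lambda|\ge n-n/\ell=1/a$. Equality holds exactly when the subgroup has index $\ell$ and all other weights lie in $(0,1)$. This means that $R$ is maximal and the inertia group has order $\ell$.

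Apply Lemma \ref{twist} with $\varphi=1$ and any subgroup $Z$. Let $b_Z$ be the number of subgroups of order $\ell$ in $Z$. By Proposition \ref{unif}(a), for small $\epsilon$ and $\Re s>a-\epsilon$, the Euler factor at $p$ is
\[ 1+{\mathbf 1}_{p\equiv1\,(\ell)}\,(\ell-1)b_Z\,p^{-s/a}+O(p^{-1-\epsilon}). \]
So the product is $\zeta_{\Q(\zeta_\ell)}(s/a)^{b_Z}$ times a bounded holomorphic function. By M\"obius inversion over $Z$, the series $\sum_{\varphi\text{ onto}}\zeta(\varphi,s)$ continues with polynomial growth, and its only possible pole is at $a$, of order at most $b(G)$. The fields alone number $\asymp X^a(\log X)^{b(G)-1}$ \cite{Ma,Wr}. The order of the pole is therefore exactly $b(G)$, and the Tauberian theorem applies.
\end{proof}

\section{On the dimension of a family of stable subrings}

From now on $G$ is nonabelian. In this section all implied constants are absolute, and $o(\cdot)$ refers to $n\to\infty$.

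\subsection{The main estimate}

A prime on a sum restricts it to nonlinear $\rho$. The linear and the nonlinear weights have total masses $n_1=n/|G'|-1$ and $n_2=n-n/|G'|$. Put
\[ t=\max_\rr\frac{D(\rr)}{I(\rr)},\qquad\Psi(x)=x(1-t-x),\qquad\gamma_\rho=\max_{0\le r\le d_\rho}\Psi(r/d_\rho), \]
where $r$ runs over integers. Then $t<2a(G)$ and $\gamma_\chi=0$. Since $\max(D-tI)=0$, we also have $\Gamma:=\sum' d_\rho^2\gamma_\rho=tI_0$.

Note that $n_2\le I_0\le\frac32n_2$, and that every $d\ge2$ admits a fraction $r/d\in[\frac13,\frac12]$. Hence $\frac19\le t\le3-2\sqrt2$. With $\gamma_0=\frac14(1-t)^2-\frac1{81}$, it follows that
\begin{equation}\label{num}
\gamma_0\le\gamma_\rho\le1.08\,\gamma_0\quad(d_\rho\ge2),\qquad t\ge(1-1/|G'|)\gamma_0.
\end{equation}
Comparing $\Psi(x)$ with $\Psi(1-x)$ when $x>0.5$, and with $\gamma_0$ when $x<0.3$, we also find that
\begin{equation}\label{near}
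\gamma_\rho-\Psi(x)\gg{\rm dist}(x,[0.3,0.5])\qquad(x=r/d_\rho,\ d_\rho\ge2).
\end{equation}

The stable lattices with integral weights $\lambda$ form one $\G(W)$-orbit, of dimension $\Delta(\lambda)=\sum_\rho\sum_{i<j}(\lambda_{\rho,j}-\lambda_{\rho,i})$. Let $x_\rho(u)$ be the proportion of the weights of $\rho$ that exceed $u$, and put $\Phi(u)=\sum'd_\rho^2\Psi(x_\rho(u))\le\Gamma$. Then
\begin{equation}\label{excess}
\Delta(\lambda)-t|\lambda|=\int_0^\infty\Phi(u)\,du-t\sum_{\chi\ne1}\lambda_\chi.
\end{equation}

If $|G'|\ge3$, let $\mu=\mu'$ be the least weight. If $|G'|=2$, let $\mu$ be the least nonlinear weight and $\mu'$ the least linear weight. Let $\Lambda$ be the greatest nonlinear weight, and set
\[ \delta=\Lambda-\mu-\mu'. \]

\begin{proposition}\label{key}
There is an absolute constant $c>0$ such that, if $n$ is sufficiently large and $\delta>0$, then $\dim\X_\lambda\le t|\lambda|-cn\delta$.
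\end{proposition}

We begin with some elementary remarks. Given $R\in\X_\lambda$, we can write $\O=W\oplus\bigoplus S_{\rho,i}$ and $R=W\oplus\bigoplus\varpi^{\lambda_{\rho,i}}S_{\rho,i}$, where the {\it pieces} $S_{\rho,i}$ are stable and irreducible. Each piece contains a unit of $\O$, because a nonzero stable subspace of $\C^G$ has no common zero. The dual $R^\vee$ under $(f,f')=\frac1n\sum_gf(g)f'(g)$ is an $R$-module, and has a similar decomposition with weights $-\lambda$. When $|G'|=2$, the linear and nonlinear parts define a $\Z/2\Z$-grading of $\O$.

\begin{lemma}\label{elem}
Suppose that $\X_\lambda\ne\emptyset$. Then $n\Lambda\le2|\lambda|$ and $\mu'\le2\mu$, and $\Lambda>0$ unless $\lambda=0$. Moreover $n_2\mu+n_1\mu'\ge I_0\mu'$, and
\[ \Delta(\lambda)-t|\lambda|\le\Gamma\delta-t{\sum_\rho}'d_\rho^2(\lambda_{\rho,1}-\mu)-t\sum_{\chi\ne1}(\lambda_\chi-\mu'). \]
\end{lemma}

\begin{proof}
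There is a unit $x$ with $\varpi^{-\Lambda}x\in R^\vee$. Then $\varpi^{-\Lambda}xR\subset R^\vee$, so $n\Lambda\le2|\lambda|$. If $|G'|=2$, take a unit $x$ in a nonlinear piece $S$ of weight $\mu$. Then $xS$ is a direct summand of the linear part of rank at least $2$, so $\mu'\le2\mu$. If $\Lambda=0$, then $R$ contains every $\chi$: indeed $\chi$ is a multiple of $\sum_j(\chi x_j)\bar x_j$, where $(x_j)$ is an orthonormal basis of a nonlinear irreducible subspace of $\C^G$. The bound for $n_2\mu+n_1\mu'$ follows from the definition of $I_0$. Finally, a nonlinear $\rho$ contributes at most $d_\rho^2(\gamma_\rho(\Lambda-\mu)-t\lambda_{\rho,1})$ to (\ref{excess}).
\end{proof}

\subsection{Containers for families of lattices}

Let $H$ be $G$ or $G'$, and let $e=1-|H|^{-1}\sum_{g\in H}g$. Thus $e$ projects onto the nontrivial part or onto the nonlinear part. A {\it family} is a constructible set of stable lattices $L\subset e\O$ for which each $\codim L_\rho$ is constant. Codimensions are computed in $V_\rho\otimes W$, modulo a high power of $\varpi$. We write $\col L=\sum d_\rho\codim L_\rho$ for the colength of $L$ in $e\O$. The symbols $\bigcap$ and $\bigcup$ range over the family, and we put $\col\bigcup L=\sum d_\rho\codim\bigcup L_\rho$. The sets $\bigcup L_\rho$ need not be linear.

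\begin{lemma}\label{count}
For any family $\mathcal F$,
\[ \dim\mathcal F-t\col L\le\sum_\rho d_\rho\Bigl(\gamma_\rho\codim\bigcap L_\rho-(\gamma_\rho+t)\codim\bigcup L_\rho\Bigr). \]
\end{lemma}

\begin{proof}
We treat one $\rho$ at a time and drop it from the notation. Let $M=\bigcap L$. Keeping $M$ fixed, pass to an irreducible subvariety of $\mathcal F$ of full dimension on which $L/M$ has constant type. This can only shrink $Y=\bigcup L$. Let $L[i]$ and $Y[i]$ be the $\varpi^i$-torsion in $L/M$ and $Y/M$, and put
\[ l_i=\dim L[i]-\dim L[i-1],\qquad m_i=\dim Y[i]-\dim Y[i-1]. \]

Multiplication by $\varpi$ shows that $m_i\le d$. The variety $\{(L,v):v\in L[i]\}$ is irreducible, so
\[ \dim Y[i]-\dim L[i]=\dim\mathcal F-\min_{v\in Y[i]}\dim\{L:v\in L/M\}. \]
The right side is nondecreasing in $i$. Hence $r_i:=m_i-l_i\ge0$.

Now $L/M$ is generated by any sufficiently general tuple in $\prod_iL[i]^{l_i-l_{i+1}}$. Therefore
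\[ \dim\mathcal F\le\sum_i(l_i-l_{i+1})(\dim Y[i]-\dim L[i])=\sum_il_ir_i. \]
Also $\codim L=\codim Y+\sum r_i$ and $\sum m_i=\codim M-\codim Y$. It remains to note that
\[ (l_i-td)r_i=(m_i-r_i-td)r_i\le\frac{m_i}d(d-r_i-td)r_i\le m_id\gamma, \]
and to sum over $i$.
\end{proof}

We equip $\C^G$ with the Hermitian product $(f,\bar f')$, and write $\Pi_B$ for the orthogonal projection onto $B$. For a nonzero stable subspace $S$, let $(x_j)$ be an orthonormal basis divided by $\sqrt{\dim S}$. By stability, $\theta(g)=\sum_jx_j(g')\bar x_j(g'g)$ is independent of $g'$. In particular $\sum_j|x_j|^2=1$. Viewing the $x_j$ as multiplication operators, define
\[ \Theta_S(\xi)=\sum_jx_j\,\xi\,\bar x_j\qquad(\xi\in\C[G]). \]
This map preserves positivity and the trace, and $\Theta_S(g)=\theta(g)g$.

Put $\eta=n^{-1/8}$. Call $S$ {\it balanced} if $e\Theta_S(e)=\kappa e+o(1)$ in operator norm, with $\kappa=1$ or $\kappa=\frac12$. When $H=G$, every $S$ with $\dim S\to\infty$ is balanced, since $\Theta_S(1-e)=\Pi_S/\dim S$. When $H=G'$, every span of linear characters is balanced.

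\begin{lemma}\label{cont}
Let $A$ be a stable direct summand of $\O$, of rank $\asymp\eta n$, whose reduction $A_0\subset\C^G$ is balanced. Let $h\ge1$. Suppose that each member of a family determines, constructibly, stable lattices $P,Q$ between $\varpi^he\O$ and $e\O$ with $e(AP)\subset Q$. Then, on a subfamily of codimension at most $\eta nh$,
\[ \col\bigcap Q\le\col\bigcup P+o(nh). \]
\end{lemma}

\begin{proof}
For a vector $b$ in the $\rho$-component, write $S_b$ for the stable module spanned by $V_\rho^*\otimes b$. For each member, start with $M=\varpi^he\O$. Whenever there is a $b\in P_\rho$ such that adding $e(AS_b)$ to $M$ increases its length by at least $hd_\rho/\eta$, add it. The vectors used satisfy $\sum d_\rho\le\eta n$, so modulo $\varpi^h$ they depend on at most $\eta nh$ parameters. Pass to a subfamily on which they are constant.

We now have a fixed lattice $M\subset\bigcap Q$. For all $b,b'\in\bigcup P_\rho$, the module $e(AS_{b-b'})$ has length at most $2h\sqrt n/\eta$ modulo $M$. Let $M_u\subset e\C^G$ be the reduction of $\varpi^{-u}M\cap e\O$. These spaces increase with $u$, and $\col M=\sum_{u\ge0}\codim M_u$.

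Put $s=\lfloor\eta h\rfloor$, and suppose that $b-b'$ has leading term $\varpi^uv$. Each of the levels $u,\dots,u+s$ contributes to the length just bounded. Hence $e(A_0S_v)\subset M_{u+s}\oplus C$ for some $C\perp M_{u+s}$ with $\dim C\le2\sqrt n/\eta^2=2\eta^2n$.

Take $(x_j)$ as above for $A_0$, and consider the positive element
\[ T_u=e\sum_j\bar x_j(e-\Pi_{M_{u+s}})x_j\,e\in\C[G]. \]
Let $y$ and $f$ run over orthonormal bases of $S_v$ and $C$. Bessel's inequality and the identity $\sum|y|^2=d_\rho$ give
\[ \sum_y\langle T_uy,y\rangle=\sum_{y,f,j}|\langle x_j,f\bar y\rangle|^2\le\frac{d_\rho\dim C}{\dim A_0}\ll\eta d_\rho. \]
Let $E_u$ be the sum of the eigenspaces of $T_u$ with eigenvalue greater than $\sqrt\eta$. We have shown that $v\notin(E_u)_\rho$. Consequently the map $\sum_u\varpi^ub_u\mapsto(b_u\bmod(E_u)_\rho)_u$ is injective on $\bigcup P_\rho$ modulo $\varpi^h$, and so $\col\bigcup P\ge\sum_{u<h}\dim E_u$.

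On the other hand, $A_0$ and its complex conjugate are balanced. So $T_u\le\kappa+o(1)$ and ${\rm Tr}\,T_u\ge(\kappa-o(1))\codim M_{u+s}$. It follows that $\dim E_u\ge\codim M_{u+s}-o(n)$. Summing over $u<h$ gives $\col\bigcup P\ge\col M-sn-o(nh)$.
\end{proof}

In our applications $A$ will at first depend on the member of the family. It matters only modulo $\varpi^h$, so we can make it constant by passing to a subfamily of codimension $O(\eta nh)$.

\subsection{The conditions imposed by a single piece}

Lemma \ref{cont} does not detect sets of weights of small mass. For these we use a tangent space calculation. Call a stable subspace $B\subset\C^G$ {\it typical} if there are numbers $x_\rho$, equal to $0$ for linear $\rho$ and lying in $[0.3,0.5]$ otherwise, such that $\sum d_\rho|\codim B_\rho-x_\rho d_\rho|=o(n)$.

\begin{lemma}\label{rank}
Let $B\subset C$ be typical, and let $S\subset\C^G$ be stable and irreducible. In each of the following cases, the indicated multilinear map depends on $\xi\in\C[G]$ through a linear map of rank $\gg n$.
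\begin{itemize}
\item[\rm(a)] $S$ is nontrivial, $SB\subset C$, and the map is $(x,b)\mapsto\xi(xb)-x\,\xi b\bmod C$ on $S\times B$.
\item[\rm(b)] $S$ is nonlinear, $(S,BB)=0$, and the map is $(x,b,b')\mapsto(x,\,\xi b\cdot b'+b\cdot\xi b')$ on $S\times B\times B$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\tau=\frac1n{\rm Tr}$ and $\|\xi\|^2=\tau(\xi\xi^*)$, so that $G$ is an orthonormal basis of $\C[G]$. Write $\E_g$ for the average over $G$, and set $\xi^\natural=\E_g\,g\xi g^{-1}$. Put $\Theta=\Theta_S$ and $\Pi=\Pi_B$, and note that $\Pi^\natural$ acts on $V_\rho$ by $\dim B_\rho/d_\rho$. The function $\theta$ is positive definite, with $|\theta|\le1$, $\E_g\theta=0$ and $\E_g|\theta|^2=1/\dim S$. We use the inequality $\E_g(ff')\ge\E_gf\cdot\E_gf'$, valid for positive definite $f,f'$.

In each case we define a nonnegative Hermitian form $\mathsf q(\xi)\le4\|\xi\|^2$ that vanishes on the kernel. It then suffices to show that $\mathsf q$ has trace $\gg n$.

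(a) Let $\Pi'=1-\Pi_C$ and $\Pi''=\Pi_C-\Pi$, and take $\mathsf q(\xi)=\sum_j\|\Pi'(\xi x_j-x_j\xi)\Pi\|^2$. Expanding the square gives
\[ \E_g\mathsf q(g)=\tau(\Pi'^\natural\Theta(\Pi))+\tau(\Pi'\Theta(\Pi^\natural))-2\Re\,\E_g\tau(\Pi'g\,\Theta(\Pi g^{-1})). \]
The nonlinear part of $\Theta(\Pi)$ has trace at least $\dim B-n/|G'|\ge n_2/2-o(n)$. So the first term is at least $0.15\,n_2/n-o(1)$. The second is at least $\frac12\tau(\Pi')-o(1)$, and so obeys the same bound.

Expanding $\Pi$ and $\Pi'$ in the basis $G$ shows that the last average equals $\E_g\,\theta(g)\tau(\Pi g\Pi'g^{-1})$. Substitute $\Pi=1-\Pi'-\Pi''$. The term $1$ contributes $0$. The term $-\Pi'$ contributes at most $0$, by positive definiteness. The term $-\Pi''$ contributes, in absolute value, at most
\[ \tau(\Pi''\Pi'^\natural)\le\frac{n_2}n\max_xx(\tfrac12-x)+o(1)=\frac{n_2}{16n}+o(1). \]
Thus $\E_g\mathsf q(g)\ge(0.3-0.125)\,n_2/n-o(1)\gg1$.

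(b) Let $X_j=\overline\Pi x_j\xi\Pi$, and take $\mathsf q(\xi)=\sum_j\|X_j+X_j^T\|^2$. Since $\overline\Pi x_j\Pi=0$, the $X_j$ depend only on the projection of $\xi$ to $\mathfrak n=(1-\Pi)\C[G]\Pi$. Note that $\dim\mathfrak n\le n/4$. Let $\xi$ run over an orthonormal basis of $\mathfrak n$. Then
\[ \sum_{\xi,j}\|X_j\|^2=n\,\tau(\overline\Pi\,\Theta(\Pi^\natural))\ge n/4-o(n). \]
The cross term for a given $\xi$ is $\sum_j\tau(X_j\overline X_j)=\tau(\Theta(\xi)\bar\xi)$, which has absolute value at most $\|\Theta(\xi)\|$. By positive definiteness,
\[ \sum_\xi\|\Theta(\xi)\|^2=\sum_g|\theta(g)|^2\bigl(\tau(\Pi)-\tau(\Pi g\Pi g^{-1})\bigr)\le\E_g|\theta|^2\cdot\dim\mathfrak n\le\frac n8. \]
By Cauchy--Schwarz, the trace of $\mathsf q$ is at least $\frac n2(1-2^{-1/2})-o(n)$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

If the proposition fails, then there is a sequence of pairs $(G,\lambda)$ with $n\to\infty$, $\delta\ge1$ and
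\begin{equation}\label{contra}
\dim\X_\lambda\ge t|\lambda|-o(n\delta).
\end{equation}

We define integers $q\ge\mu$ and $q'\ge\mu'$ as follows. If $|G'|\ge3$, let $q=q'$ be the largest integer at most $\mu+\delta$ such that the weights below $q$ have mass at most $\eta n$. If $|G'|=2$, define $q$ in the same way using only the nonlinear weights. Then let $q'$ be the largest integer at most $\min(2q,\mu'+\delta)$ such that the linear weights below $q'$ have mass at most $\eta n$. In all cases $n_2q+n_1q'\ge I_0q'$.

\subsubsection{The bulk of the weights}

We first show that
\begin{equation}\label{bulk}
{\sum_{\rho,i}}'d_\rho(\lambda_{\rho,i}-q-q')_+=o(n\delta).
\end{equation}
Let $h\ge0$ be the least integer such that the nonlinear weights above $q+q'+h$ have mass at most $\eta n$. Then $h\le\delta$, and (\ref{bulk}) is clear if $h=0$. So assume that $h\ge1$. Then $q<\mu+\delta$ and $q'<\mu'+\delta$. Hence the weights at most $q'$ (the linear ones, if $|G'|=2$) have mass at least $\eta n-1$. When $|G'|=2$ and $q'=2q$, this is seen by multiplying the nonlinear pieces of weight at most $q$ by a unit lying in one of them.

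Given $R\in\X_\lambda$, discard its trivial component and define a lattice $L$ by
\[ L_\rho=(R_\rho\cap\varpi^{q_\rho}\O_\rho)+\varpi^{q+q'+h}\O_\rho, \]
where $q_\rho=q$ for nonlinear $\rho$ and $q_\chi=q'$. If $|G'|\ge3$, then $LL\subset L+W$. A composition series shows that the stable sublattices, or superlattices, of relative length $l$ of a given lattice depend on at most $l$ parameters. The linear components involve no parameters at all. Hence the lattices $L$ form a family $\mathcal F$ with $\dim\mathcal F\ge t\col L-o(n\delta)$.

We shall pass a bounded number of times to subfamilies of codimension $o(n\delta)$. For the current subfamily, define $y_\rho\ge0$ and $\nu_\rho$ by
\[ \codim\bigcup L_\rho=d_\rho(q_\rho+y_\rho),\qquad\codim\bigcap L_\rho=d_\rho(q+q'+\nu_\rho). \]
Write $\E f=\frac1n\sum_{\rho\ne1}d_\rho^2f_\rho$, and let $\E'$ denote the part of this sum over nonlinear $\rho$. For every such subfamily, Lemma \ref{count} gives
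\begin{equation}\label{A}
\E[(\gamma+t)y]\le\E'[\gamma\nu]+o(\delta).
\end{equation}

Take $H=G$ if $|G'|\ge3$, and $H=G'$ if $|G'|=2$. Let $A$ be a sum of pieces of $L$ of weight $q'$, linear if $|G'|=2$, of total rank $\asymp\eta n$. Apply Lemma \ref{cont} with
\[ P=\varpi^{-q}eL+\varpi^he\O,\qquad Q=\varpi^{-q-q'}eL\cap e\O. \]
Put $z_\rho=d_\rho^{-1}\codim\bigcup P_\rho$, with $z_\rho=0$ for $\rho$ outside $e\O$. Then $0\le z_\rho\le\min(y_\rho,h)$, and
\begin{equation}\label{B}
\E'\nu_+\le\frac1n\col\bigcap Q\le\E z+o(\delta).
\end{equation}
This persists in smaller subfamilies. The left side of (\ref{bulk}) is at most $\col Q+\eta n\delta$, so it suffices to prove that $\E z=o(\delta)$.

\medskip\noindent{\bf Case 1: $|G'|=2$.}
By (\ref{num}), (\ref{A}) and (\ref{B}), we have $1.5\,\E z\le1.08\,\E z+o(\delta)$, as required.

\medskip\noindent{\bf Case 2: $|G'|\ge4$.}
By the minimality of $h$, the weights of $L$ equal to $2q+h$ have mass greater than $\eta n$. Taking duals in $e\O$, we find a stable direct summand $A'$ of rank $\asymp\eta n$ with $\varpi^{-2q-h}A'\subset L^\vee$. Then $(A',PP)\subset\varpi^hW$, that is, $e(A'P)\subset\varpi^hP^\vee$. Moreover
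\[ \col\bigcap\varpi^hP^\vee=(n-1)h-\col\sum P\ge(n-1)h-n\,\E z. \]
A second application of Lemma \ref{cont} therefore gives $h\le2\,\E z+o(\delta)$. Hence $\E'z\ge\E z-h/4\ge\frac12\E z-o(\delta)$. Now (\ref{num}), (\ref{A}) and (\ref{B}) give $(\frac12+\frac34)\E z\le1.08\,\E z+o(\delta)$, as required.

\medskip\noindent{\bf Case 3: $|G'|=3$.}
Now take $H=G'=\langle g_0\rangle$. Then $e\O=\O_1\oplus\O_2$, where right translation by $g_0$ acts on $\O_i$ by $\omega^i$, with $\omega=\ee(1/3)$. For $x,x'\in e\O$ we have $e(xx')=x_1x_1'+x_2x_2'$, where $x_1x_1'\in\O_2$ and $x_2x_2'\in\O_1$.

Choose integers $c_1,c_2\in[q,q+h]$ to maximize $\eta n(c_1+c_2)-{\rm length}(eL/L')$, where
\[ L'=eL\cap(\varpi^{c_1}\O_1\oplus\varpi^{c_2}\O_2). \]
We may assume that $c_1$, $c_2$ and the $\codim L'_\rho$ are constant on the family. Comparison with $(q,q)$ shows that $eL/L'$ has length at most $2\eta nh$, and hence so does $\bigcap eL/\bigcap L'$. Redefine $y_\rho$ and $\nu_\rho$, for nonlinear $\rho$, using $L'$ in place of $L$. Then (\ref{A}), the inequality $z\le y$, and the bound $\E'\nu_+\le\E z+o(\delta)$ remain true. We claim that on a further subfamily
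\begin{equation}\label{C}
\E'\nu\le2\,\E'y+o(\delta).
\end{equation}

If some $c_i$ equals $q+h$, then $\E'y\ge h/3$ and $\E'\nu\le2h/3$, so (\ref{C}) holds. Otherwise, let $J={\rm diag}(\varpi^{-c_1},\varpi^{-c_2})$ and $J'={\rm diag}(\varpi^{-2c_2},\varpi^{-2c_1})$ act on $\O_1\oplus\O_2$. By maximality, both projections of the reduction of $JL'$ have dimension at least $\eta n$. For each $i$, choose a stable subspace of this reduction, of dimension $\eta n+O(\sqrt n)$, on which the $i$th projection is injective. Lift the sum of the two subspaces to a stable direct summand $A''\subset JL'$ of $e\O$, which we may take to be constant modulo $\varpi^h$. Then $e(A''P'')\subset Q''$, where
\[ P''=JL'+\varpi^he\O,\qquad Q''=J'eL\cap e\O. \]

This inclusion is preserved if we apply ${\rm diag}(s,1)$ to $A''$ and ${\rm diag}(1,s)$ to $Q''$, for any real $s>0$. For the reduction of the rescaled $A''$, we have $\theta(g_0)=w\bar\omega+(1-w)\omega$, where $w$ is the total squared norm of the first components of the $x_j$. The limit of $w$ as $s\to\infty$ is at least $\frac12-o(1)$, and its limit as $s\to0$ is at most $\frac12+o(1)$. So we can arrange that $\theta(g_0)=-\frac12+o(1)$. The reduction of $A''$ is then balanced with $\kappa=\frac12$. Lemma \ref{cont} gives
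\begin{align*}
\col\bigcap eL&\le\tfrac{2n}3(c_1+c_2)+\col\bigcup P''+o(n\delta)\\
&\le\tfrac n3(c_1+c_2)+\col\bigcup L'+o(n\delta)\le2\col\bigcup L'+o(n\delta),
\end{align*}
which proves (\ref{C}).

By (\ref{num}), (\ref{A}) and (\ref{C}), we now have
\[ \E'y+\tfrac23\E y\le0.5\,\E'\nu+0.58\,\E'\nu_++o(\delta)\le\E'y+0.58\,\E y+o(\delta). \]
Hence $\E z\le\E y=o(\delta)$. This completes the proof of (\ref{bulk}).

\subsubsection{The extreme weights}

By (\ref{excess}), (\ref{bulk}) and the definitions of $q$ and $q'$,
\begin{align}\label{stab}
\Delta(\lambda)-t|\lambda|\le{}&-\int_q^{q+q'}(\Gamma-\Phi(u))\,du-t\sum_{\chi\ne1}(\lambda_\chi-q')_+\\
&-t(n_2q+n_1q'-I_0q')+o(n\delta).\nonumber
\end{align}
The three subtracted terms are nonnegative, so by (\ref{contra}) each is $o(n\delta)$. In particular $q\le q'+o(\delta)$, and Lemma \ref{elem} gives $\delta\le\Lambda\le2|\lambda|/n\le4q'+o(\delta)$. We can therefore choose $u_1\le u_2$ with
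\[ u_1=q+o(\delta),\qquad u_2=q+q'-o(\delta),\qquad\Phi(u_i)=\Gamma-o(n), \]
and such that all but $o(n)$ of the linear weights are at most $u_0=u_1-q+q'$.

Fix a decomposition $\C^G=\C\oplus\bigoplus S_{\rho,i}$, and assign the weight $\lambda_{\rho,i}$ to $S_{\rho,i}$. Every $R\in\X_\lambda$ is the image of the resulting diagonal lattice under some $\alpha\in\G(W)$. Let $B$ and $C$ be the sums of the $S_{\rho,i}$ of weight at most $u_1$ and at most $u_2$, respectively. Adjoin the constants to $C$. If $|G'|=2$, also adjoin all linear characters to both $B$ and $C$. By (\ref{near}), $B$ and $C$ are typical.

The numbers $q'-\mu'$, $q-\mu$ and $\Lambda-q-q'$ sum to $\delta$, so one of them is at least $\delta/3$. Put $l=\lceil\delta/4\rceil$.

Suppose first that $q'-\mu'\ge\delta/3$. Let $S$ be a summand of weight $\mu'$, linear if $|G'|=2$. Since $R$ is a ring and $u_2-u_1-\mu'>\delta/4$, the element $\alpha$ satisfies the equations
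\[ \alpha S\cdot\alpha B\subset\alpha C \]
modulo $\varpi^l$. At any complex solution, the derivative of these equations is, up to sign, the map of Lemma \ref{rank}(a), apart from a term of rank at most $\sqrt n$ that comes from moving $S$. So it has rank $\gg n$. The solution scheme thus lies locally in a smooth subvariety of $\G$ of codimension $\gg n$, and the solutions modulo $\varpi^l$ have codimension $\gg nl$. Hence $\Delta(\lambda)-\dim\X_\lambda\gg n\delta$. This contradicts (\ref{contra}) and (\ref{stab}).

If $|G'|\ge3$, the only remaining possibility is $\Lambda-2q\ge\delta/3$. Let $C'$ be the sum of all the summands except one nonlinear summand of weight $\Lambda$. Then $\alpha B\cdot\alpha B\subset\alpha C'$ modulo $\varpi^l$. We reach the same contradiction from Lemma \ref{rank}(b), taking $S$ to be the annihilator of $\alpha C'$.

Finally, let $|G'|=2$. Take a unit in a nonlinear piece of $R$ of weight $\mu$, and multiply it by the linear characters of weight at most $u_0$. The products are independent modulo $\varpi$. So the nonlinear weights are at most $\mu+u_0$, apart from a set of mass $o(n)$. The same argument in $R^\vee$ shows that they are at least $\Lambda-u_0$, apart from a set of mass $o(n)$. Since $B$ and $C$ are typical, we must have $\mu+u_0>u_2$ and $\Lambda-u_0\le u_1$. Thus $q-\mu$ and $\Lambda-q-q'$ are both at most $o(\delta)$. This last contradiction proves Proposition \ref{key}. $\Box$

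\section{On orders having a large nonabelian automorphism group}

We assume that $n$ is large, and write $a=a(G)$. Put $Z=G'$ if $|G'|=2$, and $Z=1$ otherwise. In both cases $Z$ is central.

\subsection{The local factors}

By Proposition \ref{unif}(c) and homogeneity, Lemma \ref{elem} holds for every $\lambda$ with $m(\lambda)$ finite. Likewise, Proposition \ref{key} gives
\begin{equation}\label{mkey}
m(\lambda)\le t|\lambda|-cn\delta\qquad\text{if }\delta>0.
\end{equation}
Together with Proposition \ref{unif}(b) and Lemma \ref{elem}, this shows that $m(\lambda)\le t|\lambda|$ for all $\lambda$. So every local factor converges for $2\Re s>t$, and we recall that $t<2a$.

Let $\lambda(\rr)$ be the system of weights in which every linear weight is $1$, while each nonlinear $\rho$ has $d_\rho-r_\rho$ weights equal to $1/|Z|$ and $r_\rho$ weights equal to $1+1/|Z|$. Then $|\lambda(\rr)|=I(\rr)$.

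\begin{lemma}\label{local}
Let $p>p_0$. Let $\lambda\ne0$ be the weights of a stable order over $\Z_p$, and let $g$ be as in $(\ref{eig})$.
\begin{itemize}
\item[\rm(a)] If $g\notin Z$, then $m(\lambda)\le t|\lambda|-c'n$, where $c'>0$ is absolute.
\item[\rm(b)] If $g\in Z$, then $m(\lambda)+1\le2a|\lambda|$. Equality requires that $\lambda=\lambda(\rr)$ with $\rr\in\mathcal R$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $\Gamma\le n$, by (\ref{mkey}) it suffices to prove that $m(\lambda)\le t|\lambda|+\Gamma\delta-c''n$ for an absolute $c''>0$. If $g$ is not central, then
\[ \sum_{\rho\ne1}\sum_{i,j}\ee(\lambda_{\rho,j}-\lambda_{\rho,i})=|C_G(g)|-1<n/2. \]
There are $n-1$ terms, so the distances of these differences from $\Z$ have sum $\gg n$. Hence $\Delta(\lambda)-m(\lambda)\gg n$ by Proposition \ref{unif}(b), and Lemma \ref{elem} applies.

Suppose next that $g$ is central. If $|G'|\ge3$, then $\sum_{\rho\ne1}d_\rho^2\ee(\lambda_{\rho,1})=-1$, so $\sum_{\rho\ne1}d_\rho^2(\lambda_{\rho,1}-\mu)\gg n$. If $|G'|=2$, then $\sum_{\chi\ne1}\ee(\lambda_\chi)=-1$, so $\sum_{\chi\ne1}(\lambda_\chi-\mu')\gg n$. In both cases Lemma \ref{elem} gives the required bound.

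(b) Here $\mu'$, $\delta$ and the differences of the nonlinear weights are integers. If $\delta\ge1$, strict inequality follows from (\ref{mkey}). Otherwise the nonlinear weights lie in $[\mu,\mu+\mu']$. If $\mu'=0$, then $m(\lambda)\le0$ and $\mu=\Lambda\ge\frac12$, so $2a|\lambda|\ge n/36>1$.

If $\mu'\ge1$, let $\rr_j$ record the number of weights of each $\rho$ exceeding $\mu+j$, for $0\le j<\mu'$. Then $m(\lambda)\le\sum_jD(\rr_j)$, and Lemma \ref{elem} gives $|\lambda|\ge\sum_jI(\rr_j)$. Hence $m(\lambda)+\mu'\le2a|\lambda|$. Equality in (b) forces $\mu'=1$, $\rr_0\in\mathcal R$ and $|\lambda|=I(\rr_0)$, and then $\lambda=\lambda(\rr_0)$.
\end{proof}

The weights $\lambda(\rr)$ occur only when the inertia group is $Z$. In that case, let $\mathfrak p_1$ and $\mathfrak p_2$ be the linear and nonlinear parts of the radical of the maximal order. The orders in question have the form
\[ \Z_p+\mathfrak p_1+L,\qquad p\,\mathfrak p_2\subset L\subset\mathfrak p_2. \]
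Every such lattice is a ring. This is clear if $Z=1$, and follows from the grading if $|Z|=2$. Now $\mathfrak p_2/p\,\mathfrak p_2$ is isomorphic to the nonlinear part of the semisimple module $\F_p[G]$. So there are no stable orders with weights $\lambda(\rr)$ unless $\rr$ is fixed by the Frobenius element at $p$. If it is fixed, their number is a product of Gaussian binomial coefficients, equal to
\begin{equation}\label{gauss}
p^{D(\rr)}(1+O_G(1/p)).
\end{equation}

\subsection{The number of $G$-orders of bounded discriminant}

\begin{proof}[Proof of Theorems \ref{main} and \ref{prop}]
A subgroup that maps onto $G/Z$ has commutator subgroup $G'\supset Z$, and is therefore $G$. So twisting by homomorphisms to $Z$ preserves surjectivity. From each twist class of surjections, choose a representative $\varphi$ that is unramified at every $p>p_0$ where $\varphi\bmod Z$ is unramified. Let $f(\varphi)$ be the product of its ramified primes exceeding $p_0$.

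We estimate the Euler factors of Lemma \ref{twist} for $\Re s>a-\epsilon$, where $\epsilon$ is small in terms of $G$. Implied constants now depend only on $G$. The factors at $p\le p_0$ are bounded, since each $\Q_p$ has finitely many Galois $G$-algebras. If $p\mid f(\varphi)$, then Proposition \ref{unif}(a) and Lemma \ref{local}(a) bound the factor by a constant times
\[ p^{-c'n}\sum_\lambda(1+|\lambda|)^Cp^{-(2\Re s-t)|\lambda|}\ll p^{-c'n}. \]

At every other prime, exactly one local twist is unramified, and exactly one has inertia group $Z$. The numbers $2a|\lambda|-m(\lambda)$ have bounded denominators and are at least $(2a-t)|\lambda|$. By Proposition \ref{unif}(a), Lemma \ref{local}(b) and (\ref{gauss}), the factor is therefore
\[ 1+\sum_{\substack{\rr\in\mathcal R\\ {\rm Frob}_p\,\rr=\rr}}p^{D(\rr)-2sI(\rr)}+O(p^{-1-\epsilon}). \]

Let $k_\rr\subset\Q(\zeta_n)$ be the fixed field of the stabilizer of $\rr$. Comparing Euler factors, we obtain
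\[ \sum_{\psi:\Gal_\Q\to Z}\zeta(\varphi\psi,s)=\mathcal H_\varphi(s)\prod_\rr\zeta_{k_\rr}\bigl(2I(\rr)s-D(\rr)\bigr), \]
where $\rr$ runs over representatives of the $b(G)$ orbits in $\mathcal R$. Here $\mathcal H_\varphi$ is holomorphic and $O(f(\varphi)^{1-c'n})$ for $\Re s>a-\epsilon$. Moreover $\mathcal H_\varphi(a)>0$, since it is an absolutely convergent product of positive factors.

We have $|\Disc(K_\varphi)|\ll f(\varphi)^n$. By (\ref{LO}), the number of representatives with $f(\varphi)\le Y$ is thus $O(Y^{4\sqrt n})$. Choose $n_0$ so large that $c'n>4\sqrt n+2$ for all $n\ge n_0$. Then $\sum_\varphi\mathcal H_\varphi(s)$ converges uniformly to a bounded holomorphic function. This function is positive at $a$, because $G$ is a Galois group over $\Q$.

Each of the $b(G)$ Dedekind zeta factors has polynomial growth and a single simple pole, at $s=a$. The Tauberian theorem now gives Theorem \ref{main}. When $Z=1$, it also applies to each $\varphi$ separately, and shows that $\varphi$ accounts for the proportion $\mathcal H_\varphi(a)/\sum_{\varphi'}\mathcal H_{\varphi'}(a)$ of the total. This proves Theorem \ref{prop}.
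\end{proof}

\end{document}
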